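# Exact Hubbard-Band Equation and Sixth-Order Mott Gap of the Hubbard Model in Infinite Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, at strong coupling, the Green's function of the half-filled Hubbard model on the Bethe lattice in infinite dimensions obeys an exact cubic equation whose coefficients are analytic across the Hubbard band. From it we obtain the density of states and the Mott gap through sixth order in $t/U$, three orders beyond earlier work, with a controlled remainder. The band edges are exactly of square-root form, and the optical conductivity rises as $(\omega-2\Delta)^2$ with an explicit amplitude.

---

How accurately can the insulating state of the Hubbard model be calculated? Any comparison with a real material depends on the answer. Thomas et al. [1] found that the optical conductivity of insulating $V_2O_3$ rises as $(\omega-2\Delta)^{3/2}$ above a gap $2\Delta$. Hong and Kee [2] compared these data with an approximate continued-fraction solution on the Bethe lattice in infinite dimensions. They reported square-root band edges, a conductivity exponent $3/2$, and the relation $2\Delta=U-W$, where $W$ is the width of one Hubbard band. Systematic results came later from Kato–Takahashi perturbation theory. The density of states (DOS) was obtained to second order in $1/U$, and square-root edges were found order by order [3]. Ruhl and Gebhard [4] reached third order, assuming that the Hubbard sub-bands do not overlap. The ground-state energy is known to fifteenth order [5], but for the zero-temperature spectrum third order is, to our knowledge, the best available result.

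In this Letter, we derive an exact equation for the Hubbard bands and solve it through sixth order. We define the model by its zero-temperature dynamical mean-field equations [6], with a semicircular bare DOS $\rho^{(0)}$ of half width $2t$ ($t_*=\sqrt2\,t$ in Ref. [2]). For all sufficiently large $U/t$ these equations have a paramagnetic, particle-hole symmetric solution with no spectral weight in $|\omega|<0.45U$. We prove that the local Green's function of every such solution satisfies

$$
G(z)=\frac{1/4}{\kappa_0(z)-t^2G(z)}+\frac{3/4}{\kappa_1(z)-t^2G(z)},\tag{1}
$$

where $\kappa_0$ and $\kappa_1$ are real analytic across the whole upper Hubbard band. They are given explicitly in Eq. (20). For $0\le\omega\le1.2U$ the DOS vanishes outside a single interval, on which

$$
\rho(\omega)=F(\omega)\sqrt{(\omega-\Delta)(\Delta+W-\omega)}\tag{2}
$$

with $F$ analytic and positive. The gap and the width are

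$$
2\Delta=U-4t-\frac{t^2}{U}-\frac{3t^3}{2U^2}-\frac{35t^4}{4U^3}-\frac{519t^5}{32U^4}-\frac{1775t^6}{16U^5}-\frac{50211t^7}{256U^6}+O\!\left(\frac{t^8}{U^7}\right),\tag{3}
$$

$$
W=4t+\frac{3t^3}{2U^2}+\frac{519t^5}{32U^4}+\frac{50211t^7}{256U^6}+O\!\left(\frac{t^9}{U^8}\right).\tag{4}
$$

The last three coefficients of Eq. (3) are new.

Our method adapts ideas from the dispersion theory of scattering off a fixed spin: crossing symmetry, elastic unitarity and the $N/D$ representation [7]. Suhl applied this theory to the Kondo problem [8]. Equation (1) has the form of the alloy analogy [9], but its two components are the singlet and triplet scattering channels, and it involves no approximation. It also differs from the two-self-energy description [10], which resolves the spin projection rather than the total spin.

We first set up the impurity problem. We put $U=1$, $a=0.45$, $y=z-\frac12$ and $w=1+y$. Let $\nu$ be any measure of mass $\frac12$ on $[a,\infty)$, and let $\mu=t^2\nu$. The Anderson Hamiltonian is

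$$
H=\tfrac12(n_d-1)^2+\sum_\sigma\int\Big\{\epsilon\,(p_\sigma^\dagger p_\sigma+h_\sigma^\dagger h_\sigma)+\big[d_\sigma^\dagger(p_\sigma+h_\sigma^\dagger)+{\rm h.c.}\big]\Big\}d\mu(\epsilon)-E_0 ,\tag{5}
$$

where $p^\dagger$ and $h^\dagger$ create bath particles and holes in $L^2(\mu)$. The hybridization function is $\Gamma(z)=\int[(z-\epsilon)^{-1}+(z+\epsilon)^{-1}]\,d\mu$. The hybridization term has norm $O(t)$. For small $t$ the ground state is therefore a spin doublet $\Omega_m=|m\rangle+O(t)$, separated by $a-O(t)$ from all other states. We choose $E_0$ so that $H\Omega_m=0$. All estimates below are uniform in $\nu$.

Let $C_{\sigma m}$ be the Clebsch–Gordan coefficients of a state with total spin $s=0$ or $1$, and let $\phi_s=\sum C_{\sigma m}d^\dagger_\sigma\Omega_m$. The Green's function of channel $s$ is $G_s=A_s+L_s$, where

$$
A_s(z)=\langle\phi_s,(z-H)^{-1}\phi_s\rangle,\qquad
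L_s(z)=\sum\bar C_{\sigma'm'}C_{\sigma m}\langle d_\sigma\Omega_{m'},(z+H)^{-1}d_{\sigma'}\Omega_m\rangle .
$$

Applying the particle-hole symmetry $d_\uparrow\to d_\downarrow^\dagger$, $d_\downarrow\to-d^\dagger_\uparrow$ to the diagonal matrix elements gives the crossing relations

$$
L_0(z)=\tfrac12A_0(-z)-\tfrac32A_1(-z),\qquad L_1(z)=-\tfrac12A_0(-z)-\tfrac12A_1(-z).\tag{6}
$$

The doublet average is $G=\frac14G_0+\frac34G_1=A(z)-A(-z)$, with $A=\frac14A_0+\frac34A_1$. Let $\nu_s$ and $\nu'$ be the spectral measures of $A_s$ and $A$. The self-consistency condition $\Gamma=t^2G$ is then $\nu'=\nu$.

For every bath there are three sum rules,

$$
\int d\nu'=\tfrac12,\qquad\int(y+y^2)\,d\nu'=\tfrac12t^2,\qquad\int y\,d(\nu_0-\nu_1)=0 .\tag{7}
$$

The first two express $\{d,d^\dagger\}=1$ and $\{[d,H],[H,d^\dagger]\}=\frac14+t^2$. For the third, note that $\{d_{\sigma'},[H,d^\dagger_\sigma]\}$ and $d_{\sigma'}d_\sigma^\dagger$ have the same spin-dependent part. Hence the $z^{-2}$ coefficient of $G_0-G_1$, which by Eq. (6) is $2\int z\,d(\nu_0-\nu_1)$, equals $\int d(\nu_0-\nu_1)$.

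We now show that $\kappa_s\equiv1/G_s+\Gamma$ is holomorphic in the rectangle

$$
\mathcal D=\{-\tfrac14<{\rm Re}\,z<\tfrac54,\ |{\rm Im}\,z|<1\},
$$

although both of its terms have cuts there. We work in the sector of $\phi=\phi_s$ and drop the index $s$. Define $Bf=\sum C_{\sigma m}p_\sigma^\dagger(f)\Omega_m$ for $f\in L^2(\mu)$, and write $L[z,\epsilon]=(L(z)-L(\epsilon))/(z-\epsilon)$. The commutators of $H$ with the bath operators give

$$
HBf=B(\epsilon f)+\phi\int f\,d\mu,\qquad p_\sigma(\epsilon)\Omega_m=-(H+\epsilon)^{-1}d_\sigma\Omega_m .\tag{8}
$$

The second identity implies

$$
B^*\phi=L,\qquad B^*B=1+\mathcal L,\qquad(\mathcal Lf)(z)=\int L[z,\epsilon]f(\epsilon)\,d\mu .
$$

The function $L_s$ is holomorphic for ${\rm Re}\,z>-0.4$, where it equals $(-1)^{s+1}/w+O(t)$. Also $\|\mathcal L\|=O(t^2)$. The equations $N=L-\mathcal LN$ and $K=1-\mathcal LK$ therefore define holomorphic functions $N=L+O(t^2)$ and $K=1+O(t^2)$ in this half-plane, and $\epsilon N(\epsilon)$ is bounded on $[a,\infty)$.

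Let $Q$ project onto the orthogonal complement of the range of $B$, and put

$$
\chi=Q\phi=\phi-BN,\qquad H_Q=QHQ,\qquad\Pi(z)=\langle\chi,(z-H_Q)^{-1}\chi\rangle .
$$

By Eq. (8), $QH(1-Q)$ is bounded and of rank at most one, so $H_Q$ is self-adjoint. For nonreal $z$, write $(z-H)^{-1}\phi=Bf+\eta$ with $Q\eta=\eta$, and let $c=1+\int f\,d\mu$. Then

$$
B(z-\epsilon)f+(z-H)\eta=c\,\phi .
$$

Applying $Q$ gives $\eta=c(z-H_Q)^{-1}\chi$. Applying $B^*$, with $B^*H\eta=\langle\chi,\eta\rangle=c\,\Pi$, gives $(z-\epsilon)f=cM(\epsilon)$, where $M(\epsilon)=N(\epsilon)+\Pi(z)K(\epsilon)$. It follows that

$$
\frac1c=1-\int\frac{M(\epsilon)\,d\mu}{z-\epsilon},\qquad A_s=c\left[\Pi+\int\frac{L(\epsilon)M(\epsilon)\,d\mu}{z-\epsilon}\right].
$$

Adding $L(z)$, we find $G_s=c\,[\Pi+L-\mathcal LM](z)=cM(z)$. The particle cut of $\Gamma$ now cancels from $\kappa_s$:

$$
\kappa_s(z)=\frac{1+\int\big(N[z,\epsilon]+\Pi(z)K[z,\epsilon]\big)d\mu}{N(z)+\Pi(z)K(z)}+\int\frac{d\mu}{z+\epsilon}.\tag{9}
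$$

It remains to control $\Pi$. The unperturbed states of this sector are the states with one bath particle, the doubly occupied impurity (singlet only), and states of energy at least $3a=1.35$. A unit vector in the range of $Q$ has a component of size $O(t)$ on the first kind. By the min-max principle, the spectrum of $H_Q$ below $1.3$ is empty for the triplet and consists of at most one simple eigenvalue for the singlet.

For the triplet $\chi=O(t)$, so $\Pi=O(t^2)$ in $\mathcal D$. For the singlet $\|\chi\|^2=2+O(t)$. Moreover $(H-\frac12)\chi=O(t)$, by Eq. (8) and $[H,d_\sigma^\dagger]=(n_{-\sigma}-\frac12)d^\dagger_\sigma+O(t)$. Thus $\Pi=Z/(z-z_0)+O(t^2)$, with $Z=2+O(t)$ and $z_0=\frac12+O(t)$. In this case we multiply the numerator and denominator in Eq. (9) by $z-z_0$, and the denominator becomes $(2+y)/w+O(t)$. In neither channel does the denominator vanish in $\mathcal D$. Both $\kappa_s$ are therefore holomorphic in $\mathcal D$ and real on the real axis, with

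$$
\kappa_0=\frac{yw}{2+y}+O(t),\qquad\kappa_1=w+O(t).\tag{10}
$$

Setting $\Gamma=t^2G$ in $G_s=1/(\kappa_s-\Gamma)$ proves Eq. (1).

We next justify the expansion in $t$. Let $\hat\nu(\tau)=\int e^{-\epsilon\tau}d\nu$. Expand $\hat\nu_s(\tau)=\langle\phi_s,e^{-\tau H}\phi_s\rangle$ in the hybridization, using the convergent perturbation series for $\Omega_m$ and $E_0$ and the Dyson series for $e^{-\tau H}$. Truncation after order $t^{2k}$ leaves $O(t^{2k+2}e^{-\alpha\tau})$ for any $\alpha<a$. Write the energy denominators as time integrals and apply Wick's theorem. The coefficient of $t^{2k}$ becomes a finite sum of integrals of products of $k$ factors $\hat\nu$. Every time interval contains a bath line or a charged impurity, which supplies the exponential decay. In particular, $\nu\mapsto\nu'$ is weakly continuous.

A solution exists by the following argument. The baths with $\int\epsilon^2d\nu\le1$ and $\int(\epsilon-a)^{-1}d\nu\le1/t$ form a nonempty, convex, weakly compact set. For such a bath $\Gamma=O(t)$ on $[0,a)$, while $\kappa_s$ stays away from zero there by Eq. (10). Hence $A$ is analytic and $O(1)$ on $[0,a)$. Together with Eq. (7), this puts $\nu'$ in the same set, and the Schauder–Tychonoff theorem gives a fixed point.

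Now take any fixed point. If $\hat\nu$ is known up to $O(t^{2k}e^{-\alpha\tau})$ for every $\alpha<a$, the series determines $\hat\nu_s$ to one further order in $t^2$. By induction there is an asymptotic expansion $A_s\sim\sum_nt^{2n}A_s^{(n)}$ for ${\rm Re}\,z<a$, the same for all fixed points. Each $A_s^{(n)}$ is rational and vanishes at infinity, with poles only at the unperturbed energies $\frac12,\frac32,\dots$. Each bath line costs $t^2$, so the pole at $\frac32$ first appears at $n=2$ and the pole at $\frac52$ at $n=4$.

Near $z=0$ we thus have $\kappa_s\sim\sum_n t^{2n}\kappa_s^{(n)}$, with rational coefficients whose only possible pole in $\mathcal D$ is $y=0$. To reach the band we use the two-constants theorem [11]. If a holomorphic function is bounded by $M_1$ on a domain and by $M_0\le M_1$ on a disc inside it, then it is bounded by $M_0^\vartheta M_1^{1-\vartheta}$ on a compact subset, where $\vartheta>0$ depends only on the geometry.

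Apply this to the remainder after $k$ terms, on $\mathcal D$ with a small disc around $y=0$ removed. The remainder is $O(1)$ there by Eq. (10) and $O(t^{2k})$ near $z=0$. Since $k$ is arbitrary, the expansion holds to all orders on compact subsets of $\mathcal D\setminus\{\frac12\}$. The integrals $\oint y^j\kappa_s\,dy$, $j\ge0$, vanish for every $t$, so **every $\kappa_s^{(n)}$ is regular at $y=0$**. By the maximum principle the expansion also holds at that point. In particular, the errors in Eq. (10) are $O(t^2)$.

We can now derive the form of the DOS. Equation (1) reads

$$
\Gamma^3-(\kappa_0+\kappa_1)\Gamma^2+(\kappa_0\kappa_1+t^2)\Gamma-\tfrac14t^2(\kappa_1+3\kappa_0)=0 .
$$

Both $\kappa_1$ and $\kappa_1-\kappa_0$ stay away from zero, so there is a simple holomorphic root $\Gamma_3=\kappa_1+O(t^2)$. It is not the physical root, which is $O(t^2)$ away from the real axis. Dividing it out leaves

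$$
\Gamma^2-P\Gamma+R=0,\qquad P=\kappa_0+\kappa_1-\Gamma_3,\qquad R=\frac{t^2(\kappa_1+3\kappa_0)}{4\Gamma_3}.
$$

The discriminant $P^2-4R$ equals $\kappa_0^2+O(t^2)$, so its zeros have $y=O(t)$. In that region it equals $y^2/4-t^2+O(t^3)$. By Rouché's theorem it has exactly two zeros, simple and real, at $y=\pm2t+O(t^2)$. Between them

$$
\rho(\omega)=\frac{\sqrt{4R-P^2}}{2\pi t^2},\tag{11}
$$

and elsewhere in $[0,1.2]$ the DOS vanishes. This proves Eq. (2), with $F=(4\pi t^2)^{-1}[1+O(t)]$.

We turn to the coefficients $\kappa_s^{(n)}$. The only input needed from perturbation theory is the principal part of $A$ at $\zeta\equiv z-\frac32=0$. To calculate it, write $d_\uparrow=(\gamma_1+i\gamma_2)/2$ and $d_\downarrow=(\gamma_3+i\gamma_4)/2$ with Majorana operators $\gamma_j$. Recombining bath particles and holes into four flavors $b_j$ turns the hybridization into $2^{-1/2}\sum_j\int(b_j^\dagger\gamma_j+{\rm h.c.})\,d\mu$.

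The operators $b_j^\dagger\gamma_j$ are fermionic within a flavor and commute between flavors. We call their excitations quanta. In the space they generate from $|m\rangle$, the impurity energy is $\frac12$ for an odd number of quanta and $0$ otherwise. In the space generated from $\gamma_1|m\rangle$ the parities are reversed, and we denote the unshifted Hamiltonian there by $H^-$. Since $\gamma_1$ anticommutes only with quanta of flavor 1,

$$
A(z)=\tfrac12\langle S\Omega,(z+E_0-H^-)^{-1}S\Omega\rangle,\qquad S=(-1)^{N_1},\tag{12}
$$

where $N_1$ counts those quanta.

Put $r_i=1/(\epsilon_i+\frac12)$ and $T=(r_1+r_2)/(\epsilon_1+\epsilon_2)$. Consider two quanta of different flavors, with $S$-eigenvalues $\lambda$ and $\lambda'$. We omit a factor $\sqrt{d\mu/2}$ for each hybridization step. To leading order, the components on zero quanta, the first, the second and both are $(1,-r_1,-r_2,T)$ for $\Omega$. They are $(T,r_2,r_1,1)$ for the two-quantum eigenstate of $H^-$. The overlap in Eq. (12) is therefore

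$$
(1+\lambda\lambda')T-(\lambda+\lambda')r_1r_2 .
$$

This equals $2r_1r_2/(\epsilon_1+\epsilon_2)$ for the three pairs that exclude flavor 1, and it vanishes for the other three. For equal flavors the exchange sign makes the four terms cancel in pairs. The inelastic part of $A$ at second order in $\mu$ is thus

$$
\frac32\iint\frac{r_1^2r_2^2\;d\mu(\epsilon_1)\,d\mu(\epsilon_2)}{(\epsilon_1+\epsilon_2)^2\,(z-\frac12-\epsilon_1-\epsilon_2)} .\tag{13}
$$

With $\nu^{(0)}=\frac12\delta_{1/2}$ it gives $3t^4/(8\zeta)$.

There are three contributions at order $t^6$. The first comes from inserting $\nu^{(1)}$ in Eq. (13). We find below, without using Eq. (13), that $A^{(1)}=1/(2y^3)$. Hence $\nu^{(1)}$ extracts half of the $y^2$ Taylor coefficient of a function, and the contribution is

$$
\frac34\,[y^2]\,\frac1{(1+y)^4(\zeta-y)}=\frac{15}{2\zeta}-\frac3{\zeta^2}+\frac3{4\zeta^3}.\tag{14}
$$

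The second comes from a single quantum in the part $\frac38t^4\delta_{3/2}$ of the bath. Its overlap is $(\epsilon-\frac12)^{-1}-\lambda r=1-\lambda/2$, so it contributes

$$
\frac38\cdot\frac14\Big[3\big(\tfrac12\big)^2+\big(\tfrac32\big)^2\Big]\frac1\zeta=\frac9{32\zeta}.\tag{15}
$$

The third is the term of order $\mu^3$ evaluated with $\nu^{(0)}$. Each flavor is then a two-level system, and the hybridization is $tJ_x$ for the sum $\mathbf J$ of four spins $\frac12$. The ground state has $J=2$ and $E_0=-t^2+O(t^4)$. Its components on $j=0,\dots,4$ quanta are proportional to

$$
1,\qquad-t-\tfrac12t^3,\qquad\sqrt{3/2}\,(t^2+\tfrac14t^4),\qquad-\tfrac34t^3,\qquad O(t^4).
$$

The operator $S$ multiplies the $j$th component by $1-j/2$ within $J=2$, and sends it with the factor $\sqrt{1-(1-j/2)^2}$ into a $J=1$ multiplet. The diagonal entries of $H^-$ are $\frac12,\frac12,\frac32,\frac32,\frac52$. Eliminating the levels $j\ne2,3$ leaves, to the accuracy required for the principal part,

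$$
\frac1{2(1+t^2)}\left[\frac{(\varphi_2+v\varphi_3/\zeta)^2}{\zeta-t^2-v^2/(1+\zeta)-v^2/\zeta}+\frac{\varphi_3^2}\zeta\right]
$$

for each multiplet, with

$$
\begin{aligned}
J=2:&\quad v=\sqrt{3/2}\,t,&\varphi_2&=\sqrt{3/8}\,t^2\big(1-3\zeta+5\zeta^2+\tfrac72t^2\big),&\varphi_3&=\tfrac38t^3,\\
J=1:&\quad v=\sqrt{1/2}\,t,&\varphi_2&=\sqrt{3/8}\,t^2\big(1+\zeta-\zeta^2-t^2\big),&\varphi_3&=-\tfrac{3\sqrt3}8t^3 .
\end{aligned}
$$

The respective coefficients of $t^6$ are

$$
\frac{333}{128\zeta}-\frac{15}{16\zeta^2}+\frac9{32\zeta^3}\qquad\text{and}\qquad-\frac{33}{128\zeta}+\frac3{16\zeta^2}+\frac3{32\zeta^3}.\tag{16}
$$

Adding Eqs. (14)–(16), we obtain the principal part of $A$ at $z=\frac32$:

$$
\frac{3t^4}{8\zeta}+t^6\left(\frac{81}{8\zeta}-\frac{15}{4\zeta^2}+\frac9{8\zeta^3}\right).\tag{17}
$$

Everything else follows from analyticity. At order $t^{2n}$, the identity $G_s(\kappa_s-t^2G)=1$ reads

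$$
\kappa_s^{(0)}G_s^{(n)}=\sum_{j=1}^nG_s^{(n-j)}\big(G^{(j-1)}-\kappa_s^{(j)}\big),\tag{18}
$$

starting from $G_0^{(0)}=2/y-1/w$ and $G_1^{(0)}=1/w$. Each order is solved in three steps.

1. Since $\kappa_s^{(n)}$ is regular at $y=0$, lower orders fix the whole principal part of $G_1^{(n)}$. They also fix that of $G_0^{(n)}$, except for the coefficients of $y^{-2}$ and $y^{-1}$.
2. The first two sum rules (7), with Eq. (17), fix these two coefficients. The sum rules hold for every bath and coupling, hence order by order. A pole $(z-\epsilon)^{-k-1}$ contributes the $k$th Taylor coefficient of the integrand at $\epsilon$.
3. The crossing relations (6) supply the regular part of $G_s^{(n)}$, and Eq. (18) then gives $\kappa_s^{(n)}$.

At first order this yields

$$
G_0^{(1)}=\frac2{y^3}-\frac3{2y}-\frac1{w^3}+\frac3{2w},\qquad G_1^{(1)}=\frac1{2y}+\frac1{w^3}-\frac1{2w},
$$

so $A^{(1)}=1/(2y^3)$, as used above. At second order, the third sum rule splits the residue $\frac38$ at $\zeta=0$ into $\frac34$ for $A_0^{(2)}$ and $\frac14$ for $A_1^{(2)}$. The table lists the coefficients of successive powers of $y$, with a semicolon after the principal part:

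$$
\begin{aligned}
G_0^{(1)}&=y^{-3}\big[2,\,0,\,-\tfrac32;\ \tfrac12,\,\tfrac32,\,-\tfrac92,\,\tfrac{17}2,\dots\big],\\
G_1^{(1)}&=y^{-1}\big[\tfrac12;\ \tfrac12,\,-\tfrac52,\,\tfrac{11}2,\,-\tfrac{19}2,\dots\big],\\
G_0^{(2)}&=y^{-5}\big[4,\,-1,\,-1,\,-\tfrac54,\,-\tfrac{33}4;\ 6,\,-1,\dots\big],\\
G_1^{(2)}&=y^{-3}\big[\tfrac12,\,-\tfrac34,\,\tfrac94;\ \tfrac14,\,-\tfrac{85}8,\dots\big],\\
G_0^{(3)}&=y^{-7}\big[10,\,-5,\,\tfrac12,\,-\tfrac{39}4,\,-\tfrac{29}4,\,-\tfrac{85}4,\,-\tfrac{783}8;\dots\big],\\
G_1^{(3)}&=y^{-5}\big[1,\,-\tfrac74,\,\tfrac{15}4,\,-\tfrac{31}4,\,\tfrac{153}8;\dots\big].
\end{aligned}\tag{19}
$$

Substitution in Eq. (18) gives, uniformly for $y=O(t)$,

$$
\begin{aligned}
\kappa_0&=\frac{yw}{2+y}+\frac{3t^2y^2}{2w(2+y)}+t^4\Big(\frac94y+\frac{45}{16}y^2-\frac{111}{16}y^3\Big)+t^6\Big(\frac{45}{16}+\frac{1047}{32}y\Big)+O(t^8),\\
\kappa_1&=w-t^2\,\frac{2+y}{2w}+t^4\Big(-\frac72+\frac{35}8y\Big)+O(t^6).
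\end{aligned}\tag{20}
$$

Equations (11) and (20) give the DOS in algebraic form. They determine $F$ with relative error $O(t^7)$ and the band edges with error $O(t^8)$.

We now locate the edges, where Eq. (1) has a double root. Put $\beta_s=x/[2(\kappa_s-\Gamma)]$, with $x=t$ at the upper edge and $x=-t$ at the lower one. Equation (1) and its derivative with respect to $\Gamma$ become

$$
\Gamma=\tfrac12x(\beta_0+3\beta_1),\qquad\beta_0^2+3\beta_1^2=1,
$$

where $\beta_0>0$. Writing $\beta=\beta_1=O(x)$ and eliminating $\beta_0$ and $\Gamma$, we get

$$
\begin{aligned}
\frac{\kappa_0}x&=1+\tfrac32\beta+\tfrac98\beta^4+\tfrac{27}8\beta^6+O(x^8),\\
\frac x{2\beta}&=\kappa_1-x\big(\tfrac12+\tfrac32\beta-\tfrac34\beta^2-\tfrac9{16}\beta^4\big)+O(x^7).
\end{aligned}\tag{21}
$$

With Eq. (20), each order in $x$ is a linear equation for the next coefficient. The solution is

$$
\begin{aligned}
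\beta&=\tfrac x2\Big(1-\tfrac32x+\tfrac92x^2-\tfrac{211}{16}x^3+\tfrac{777}{16}x^4-\tfrac{43945}{256}x^5\Big)+O(x^7),\\
y&=2x\Big(1-\tfrac14x+\tfrac38x^2-\tfrac{35}{16}x^3+\tfrac{519}{128}x^4-\tfrac{1775}{64}x^5+\tfrac{50211}{1024}x^6\Big)+O(x^8).
\end{aligned}\tag{22}
$$

On substitution, both sides of the first equation (21) equal

$$
1+\tfrac34x-\tfrac98x^2+\tfrac{27}8x^3-\tfrac{1257}{128}x^4+36x^5-\tfrac{129513}{1024}x^6+O(x^7).
$$

Since $2\Delta=1+2y(-t)$ and $W=y(t)-y(-t)$, this proves Eqs. (3) and (4). Their second-order truncations agree with Ref. [3]. The third-order truncation of the gap vanishes at $U\approx4.406t$, the value obtained in Ref. [4]. The relation $2\Delta=U-W$ of Ref. [2] is replaced by

$$
2\Delta=U-W-\frac{t^2}U-\frac{35t^4}{4U^3}-\frac{1775t^6}{16U^5}+O\!\left(\frac{t^8}{U^7}\right).\tag{23}
$$

We next evaluate the optical conductivity, using the same infinite-dimensional formula as Ref. [2]:

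$$
\sigma(\omega)=\frac{\sigma_0}\omega\int_0^\omega d\omega'\int d\epsilon\,\rho^{(0)}(\epsilon)\,\rho(\epsilon,\omega')\,\rho(\epsilon,\omega'-\omega),\qquad
\rho(\epsilon,\omega)=-\frac1\pi\,{\rm Im}\,\frac1{t^2G+1/G-\epsilon}.
$$

For $\omega\le\frac32U$ only the two main bands contribute, and on them $t|G|=\sqrt R/t=\frac12+O(t)$. We may therefore expand

$$
(t^2G+1/G-\epsilon)^{-1}=\sum_{n\ge0}u_n(\epsilon/2t)\,t^nG^{n+1},
$$

where the Chebyshev polynomials of the second kind $u_n$ are orthonormal with respect to $\rho^{(0)}$. This gives

$$
\sigma(\omega)=\frac{\sigma_0}{\pi^2\omega}\int_0^\omega d\omega'\sum_{n\ge1}t^{2n-2}\,{\rm Im}\big[G(\omega')^n\big]\,{\rm Im}\big[G(\omega'-\omega)^n\big].\tag{24}
$$

At the inner edges $tG(\pm\Delta)=\mp g$, with $g=\frac12(\beta_0+3\beta_1)$ taken at $x=-t$. Near these edges ${\rm Im}\,G^n\simeq nG^{n-1}{\rm Im}\,G$, and $\sum_nn^2(-g^2)^{n-1}=(1-g^2)/(1+g^2)^3$. Using Eq. (2) and $\int_0^\delta\sqrt{u(\delta-u)}\,du=\pi\delta^2/8$, we obtain, as $\omega\downarrow2\Delta$,

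$$
\sigma(\omega)\sim\sigma_0\,\frac{\pi WF(\Delta)^2}{16\Delta}\,\frac{1-g^2}{(1+g^2)^3}\,(\omega-2\Delta)^2 .\tag{25}
$$

The coefficient of $(\omega-2\Delta)^2$ equals $3\sigma_0/(250\pi Ut^3)$ times $1+O(t/U)$. Thus the threshold exponent is $2$, as expected from a convolution of two square-root edges, and not $3/2$.

The kinetic energy gives an independent test. It is $\langle\hat T\rangle=-4t^2\iint d\nu(\epsilon)\,d\nu(\epsilon')/(\epsilon+\epsilon')$, and its noninteracting value is $\langle\hat T\rangle_0=-8t/3\pi$. Inserting Eqs. (17) and (19), we find

$$
\frac{\langle\hat T\rangle}{\langle\hat T\rangle_0}=\frac{3\pi t}{8U}\left(1+\frac{2t^2}{U^2}+\frac{57t^4}{4U^4}+\frac{593t^6}{4U^6}+\cdots\right).\tag{26}
$$

This agrees term by term with $\langle\hat T\rangle=t\,\partial_tE$ for the ground-state energy of Ref. [5],

$$
E=-\frac{t^2}{2U}-\frac{t^4}{2U^3}-\frac{19t^6}{8U^5}-\frac{593t^8}{32U^7}-\cdots .
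$$

Equations (17) and (19) also give $\int y\,d\nu=-\frac12t^4-\frac{19}4t^6+\cdots$, which equals $-\frac12(E+U\partial_UE)$, as the Galitskii–Migdal sum rule requires. Neither relation was used in the derivation, and both test its highest order.

In conclusion, the Hubbard bands of the strongly coupled infinite-dimensional Hubbard model obey an exact cubic equation. Its analytic coefficients, combined with crossing symmetry and sum rules, give the DOS and the gap through sixth order in $t/U$. The separation of the main band and its square-root edges are proved at finite coupling rather than assumed or inferred order by order. The optical threshold is quadratic, so a $3/2$ law like that measured in $V_2O_3$ cannot be the limiting behavior of this model at strong coupling. We have shown that the series is asymptotic, but not that it converges. We have not estimated the smallest $U/t$ covered by the proof, and we make no claim about the vicinity of the metal-insulator transition.

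---

[1] G. A. Thomas et al., Phys. Rev. Lett. **73**, 1529 (1994).

[2] J. Hong and H.-Y. Kee, *Quantitative Description of $V_2O_3$ by the Hubbard Model in Infinite Dimensions*, arXiv preprint (June 1995).

[3] E. Kalinowski and F. Gebhard, arXiv:cond-mat/0109535; M. P. Eastwood, F. Gebhard, E. Kalinowski, S. Nishimoto, and R. M. Noack, Eur. Phys. J. B **35**, 155 (2003), arXiv:cond-mat/0303085.

[4] D. Ruhl and F. Gebhard, *Strong-coupling approach to the Mott–Hubbard insulator on a Bethe lattice in Dynamical Mean-Field Theory*, arXiv:1009.4100.

[5] M. Paech, W. Apel, E. Kalinowski, and E. Jeckelmann, arXiv:1410.6630, Table I; see also N. Blümer and E. Kalinowski, Phys. Rev. B **71**, 195102 (2005).

[6] A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[7] G. F. Chew and F. E. Low, Phys. Rev. **101**, 1570 (1956); L. Castillejo, R. H. Dalitz, and F. J. Dyson, Phys. Rev. **101**, 453 (1956); G. F. Chew and S. Mandelstam, Phys. Rev. **119**, 467 (1960).

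[8] H. Suhl, Phys. Rev. **138**, A515 (1965).

[9] J. Hubbard, Proc. R. Soc. London A **281**, 401 (1964); B. Velický, S. Kirkpatrick, and H. Ehrenreich, Phys. Rev. **175**, 747 (1968).

[10] D. E. Logan and M. R. Galpin, arXiv:1510.05505.

[11] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.
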